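# Dominant local rings and the homotopy Lie algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** A local ring is *dominant* if its residue field lies in every nonzero thick subcategory of its singularity category. In characteristic zero we characterize dominance for coformal local rings, a class that contains all Koszul algebras. Dominance occurs in exactly two ways, both visible in the cohomology of the homotopy Lie algebra, and it is always uniform. In arbitrary characteristic we determine the dominant rings of codepth at most three. We also exhibit a Tor-friendly ring that is not dominant.

## 1. Introduction

Let $(R,\mathfrak m,k)$ be a commutative noetherian local ring of embedding dimension $e$, and let $D_{\rm sg}(R)=D^b(R)/D^{\rm perf}(R)$. Matsui and Takahashi [MT] attach a spectrum to $D_{\rm sg}(R)$ and study when it reduces to the singular locus. Its points over $\mathfrak m$ are the thick subcategories not containing $k$. The local form of their problem is therefore to decide when $R$ is *dominant*, meaning that every nonzero thick subcategory of $D_{\rm sg}(R)$ contains $k$.

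If all localizations of $R$ are dominant, the thick subcategories of $D_{\rm sg}(R)$ are classified by the specialization-closed subsets of the singular locus [T2]. The ring is *uniformly dominant* [T3] if there is an $r$ with $k\in\langle M\rangle_r$ for all nonzero $M\in D_{\rm sg}(R)$. Here $\langle M\rangle_r$ consists of the objects built from $M$ using finite sums, summands, shifts and at most $r-1$ cones.

**Previous results.**

- Hypersurfaces are dominant [T1]. They are the only dominant rings having a complex of finite positive complexity [MT].
- Burch rings and rings with quasi-decomposable maximal ideal are dominant [T2]. See [T3, KT] for uniform bounds.
- Kobayashi and Mifune [KM] recently proved that Golod rings are uniformly dominant. This settles codepth at most two.
- Kimura [Ki] proved that finite-dimensional Gorenstein local algebras with $\mathfrak m^3=0$ and $e\ge3$ are dominant. These were the first dominant Gorenstein rings other than hypersurfaces.
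- A dominant ring is *Tor-friendly* [T2]: if $\operatorname{Tor}^R_{\gg0}(M,N)=0$ for finitely generated $M,N$, then one of them has finite projective dimension.

**New results.** Let $K$ be the Koszul complex on a minimal generating set of $\mathfrak m$. Let $\pi$ be the homotopy Lie algebra of $R$, so that $U\pi=\operatorname{Ext}_R(k,k)$. Put
$$L=\pi^{\ge2},\qquad E=UL\cong\operatorname{Ext}_K(k,k),\qquad D^i=\operatorname{Ext}^i_E(k,E).$$
Call $R$ *coformal* if the dg ring $\operatorname{RHom}_K(k,k)$ is quasi-isomorphic to $E$. Golod rings and Koszul algebras are coformal (Lemma 2.2). Graded algebras are always localized at their homogeneous maximal ideal.

**Theorem A.** *Let $R$ be a singular coformal local ring with $\operatorname{char}k=0$. The following are equivalent.*

1. *$R$ is dominant.*
2. *$k\in\langle M\rangle_{6(e+1)}$ for every nonzero $M\in D_{\rm sg}(R)$.*
3. *Either* (a) *$\operatorname{Ext}^1_E(k,E)\neq0$, or* (b) *$R$ is Gorenstein, is not a complete intersection, and $\operatorname{gl.dim}E=2$.*

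**Theorem B.** *Let $A$ be a singular commutative Koszul algebra over a field $k$ of characteristic zero. Then $A$ is dominant, equivalently uniformly dominant, if and only if one of the following holds.*

- *$\operatorname{Ext}^i_A(k,A)_{1-i}\ne0$ for some $i$.*
- *$A$ is Gorenstein with $h$-vector $(1,c,1)$ and $c\geq3$.*

**Corollary C.** *Let $\operatorname{char}k=0$ and $r,q\ge2$. The Veronese ring $k[x_1,\dots,x_r]^{(q)}$ is dominant if and only if $r=2$ or $(r,q)\in\{(3,2),(3,3),(4,2)\}$. For $(r,q)=(3,4)$, its quotient by a linear system of parameters has $\mathfrak m^3=0$ and is Tor-friendly but not dominant.*

**Theorem D.** *Let $R$ be a local ring of any characteristic.*

1. *Suppose $e-\operatorname{depth}R\le3$. Then $R$ is dominant, equivalently uniformly dominant, if and only if $\widehat R$ is not of the form $Q/(f)$ with $Q$ a singular local ring and $f\in\mathfrak m_Q^2$ a nonzerodivisor.*
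2. *If $R$ is a compressed artinian Gorenstein ring with $e\ge3$ and socle degree different from $3$, then $R$ is uniformly dominant.*

Conditions (a) and (b) are analogues of a group having more than one end and of its being a hyperbolic surface group. The main work, in Section 4, is to construct a proper thick subcategory in every other case. We do not claim Theorem A without coformality or in positive characteristic.

## 2. Preliminaries

Modules, subspaces, elements and maps over $E$ or $L$ are homogeneous. We use the Koszul sign rule and write $\pm$ for the resulting signs. PBW stands for the Poincaré–Birkhoff–Witt theorem. We write $H^*(L,-)=\operatorname{Ext}_E^*(k,-)$, so $D^i=H^i(L,E)$ is a right $E$-module.

For homotopy Lie algebras see [A1, A2]. The ring $R$ is a complete intersection if and only if $L=L^2$. Otherwise the numbers $\dim L^d$ are unbounded and $E$ grows exponentially.

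Let $\operatorname{Perf}E$ be the category of perfect dg modules over $E$, which has zero differential. We represent its objects by semifree modules $E\otimes U$ with $\dim U<\infty$. A dg submodule of finite codimension in such an $X$ is isomorphic to $X$ in $\operatorname{Perf}E/\operatorname{thick}k$. Consider the following condition.

> $(\mathrm G_r)$ For every $X\in\operatorname{Perf}E$ with $\dim H(X)=\infty$, one has $E\in\langle X\rangle_r$ in $\operatorname{Perf}E/\operatorname{thick}k$.

**Lemma 2.1.** *Let $R$ be coformal.*

1. *The $E$-module $k$ has a finite resolution by finitely generated free modules.*
2. *$R$ is Gorenstein if and only if $\sum_i\dim D^i=1$.*
3. *If $(\mathrm G_r)$ holds, then $k\in\langle M\rangle_{r(e+1)}$ for all nonzero $M\in D_{\rm sg}(R)$.*

*Proof.* The category $D^b(K)$ is generated by $k$. So $\operatorname{RHom}_K(-,k)$ gives an equivalence $\Phi:D^b(K)^{\rm op}\to\operatorname{Perf}E$ with $\Phi(k)=E$. The object $\Phi(K)$ has cohomology $k$, and it is isomorphic to $k$ because $E^0=k$ and $E^1=0$.

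Thus $k$ is perfect, so $\operatorname{Tor}^E(k,k)$ is finite-dimensional. This gives (1). Up to regrading, $\operatorname{Ext}_E(k,E)\cong\operatorname{Ext}_K(k,K)\cong\operatorname{Ext}_R(k,R)$, which gives (2).

If $M$ is not perfect, then $\Phi(K\otimes M)$ has infinite-dimensional cohomology $\operatorname{Ext}_R(M,k)$. Applying $(\mathrm G_r)$ and restricting from $K$ to $R$ gives $k\in\langle K\otimes M\rangle_r$ in $D_{\rm sg}(R)$. Finally, $K\otimes M\in\langle M\rangle_{e+1}$. ∎

**Lemma 2.2.** *If $\operatorname{gl.dim}E\le2$, then $R$ is coformal. A Koszul algebra $A$ is coformal, and it satisfies*
$$D^p\cong\bigoplus_{i+j=p}\operatorname{Ext}^i_A(k,A)_j,\qquad \operatorname{gl.dim}E=\operatorname{reg}A,$$
*where $\operatorname{reg}$ is Castelnuovo–Mumford regularity.*

*Proof.* Take a minimal Cohen presentation $P\to\widehat R$. Then $K$ is quasi-isomorphic to the dg $k$-algebra $\widehat R\otimes^{\rm L}_Pk$, so $\operatorname{RHom}_K(k,k)$ has a model over $k$. If $\operatorname{gl.dim}E\le2$, the Hochschild cohomology of $E$ vanishes above degree two. Hence all obstructions to formality vanish. This includes Golod rings, for which $E$ is free.

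For a Koszul algebra, $E\subseteq\operatorname{Ext}_A(k,k)$ lies in bidegrees $(i,-i)$. Truncating $\operatorname{RHom}_K(k,k)$ with respect to the sum of the two degrees proves formality. The equivalence $\Phi$ is then bigraded, and $\operatorname{Ext}^p_E$ corresponds to total degree $p$.

The isomorphism $\operatorname{RHom}_K(k,K)\simeq\operatorname{RHom}_A(k,A)[e](-e)$ preserves total degree, which gives the first formula. The second follows from $\operatorname{Ext}_E^p(k,k)\cong\bigoplus_iH_i(K)_{i+p}$. ∎

**Lemma 2.3.** *Suppose $\operatorname{char}k=0$ and $\operatorname{gl.dim}E=n<\infty$. Then $H_j(\mathfrak a,-)=0$ for all subalgebras $\mathfrak a\subseteq L$ and all $j>n$. Moreover, $E$ is a domain, and $\dim L^{2d}\ge\dim L^d$ for odd $d$.*

*Proof.* The first assertion holds because $E$ is free over $U\mathfrak a$. It also holds over $\bar k$. Hence no nonzero odd $z\in L\otimes\bar k$ satisfies $[z,z]=0$. By Aubry and Lemaire [AL], this condition implies that $UL$ is a domain. It also says that the quadratic map $L^d\to L^{2d}$, $z\mapsto[z,z]$, has no nontrivial zero over $\bar k$. This gives the inequality. ∎

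## 3. Sufficient conditions

**Proposition 3.1.** *If $R$ is coformal, $\operatorname{char}k=0$ and $D^1\ne0$, then $(\mathrm G_1)$ holds.*

*Proof.* Choose a $1$-cocycle $\alpha:L\to E$, of degree $m$, that is not a coboundary. Give $E\otimes E$ the outer bimodule structure. The map
$$\theta=(1\otimes\text{antipode})\circ\text{coproduct}:E\to E\otimes E$$
carries left multiplication by $u\in L$ to the commutator with $u$. So $\theta\alpha$ extends to a derivation $\Delta:E\to E\otimes E$. The induced derivations into $E\otimes k$ and $k\otimes E$ restrict on $L$ to $\alpha$ and to its antipode. Hence neither is inner.

Let $X=E\otimes U$ have infinite-dimensional cohomology. Consider dg maps $f:X'\to E$ of any degree, where $X'$ is a dg submodule of finite codimension in a finite sum of shifts of $X$. Let $J$ be the left ideal spanned by all values $f(h)$ on cycles $h$. It suffices to prove $J=E$. Indeed, then some $f(h)$ equals $1$, so a shift of $E$ is a summand of some $X'$.

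Put $\nabla=\Delta\otimes1:X\to E\otimes X$. Then
$$\nabla(az)=\Delta(a)z\pm a\nabla(z).\tag{3.1}$$
The commutator $[\partial,\nabla]$ is $E$-linear, so its image lies in $E\otimes X^{\le t}$ for some $t$. Put $\bar X=X/(X^{\le t}+\partial X)$. This vector space contains $H:=H^{>t}(X)$, and the induced map $X\to E\otimes\bar X$ kills boundaries.

For a homogeneous functional $\phi$ on $\bar X$, the set $X_\phi=\{z:\phi(Ez)=0\}$ is a dg submodule of finite codimension. By (3.1), $(1\otimes\phi)\nabla$ restricts to a dg map $X_\phi\to E$. So if $h\in H$ and $\phi(Eh)=0$, then $(1\otimes\phi)\nabla h\in J$. It follows that
$$\nabla h=\omega h\quad\text{in }(E/J)\otimes\bar X$$
for some $\omega\in((E/J)\otimes E)^m$.

Apply this to finite sums of shifts of $X$. It shows that one $\omega$ works for any finite set of elements $h$. The admissible $\omega$ form affine subspaces of a finite-dimensional space, so one $\omega$ works for all $h\in H$.

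Now (3.1) gives $\Delta(a)h=[\omega,a]h$ for all $a\in E$ and $h\in H$. Thus $\Delta$ becomes inner in $(E/J)\otimes(E/I)$, where $I=\operatorname{ann}H\neq E$. Since $\Delta$ is not inner in $E\otimes k$, we get $J\ne0$.

Choose $f,h$ with $f(h)\ne0$, and choose $0\ne b\in E$ of sufficiently large degree. Then $Ibh$ consists of boundaries in $X'$, so $Ibf(h)=0$. As $E$ is a domain, $I=0$. Since $\Delta$ is not inner in $k\otimes E$, we conclude that $J=E$. ∎

**Proposition 3.2.** *Suppose $R$ is Gorenstein, is not a complete intersection, and $\operatorname{gl.dim}E=2$. Then $(\mathrm G_6)$ holds, in any characteristic.*

*Proof.* By Lemmas 2.1 and 2.2, $\operatorname{Ext}_E(k,E)$ is one-dimensional. The minimal resolution of $k$ therefore has the form
$$0\to E(-\ell)\to\bigoplus_{j=1}^mE(-d_j)\to E\to k\to0,$$
with $\{d_j\}=\{\ell-d_j\}$ as multisets. Exponential growth forces $m\ge3$.

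We use the following facts about such algebras [P], [MM, §4]. The algebra $E$ is graded coherent. Let $\operatorname{qgr}E$ be the category of finitely presented modules modulo finite-dimensional ones. Then $\bigoplus_{0\le i<\ell}E(i)$ is a tilting object of $D^b(\operatorname{qgr}E)$, and the Auslander–Reiten translation is $\tau=(-\ell)$.

The only relation of $E$ has degree $\ell$. So the endomorphism ring of the tilting object is a path algebra. Its quiver has vertices $0,\dots,\ell-1$ and an arrow $i\to i+d_j$ whenever $i+d_j<\ell$. Each vertex meets exactly $m\geq3$ arrows, so every connected component is wild.

We claim that $E\in\langle\{Z(j)\}_{j}\rangle_6$ for every indecomposable $Z\in D^b(\operatorname{qgr}E)$. The non-regular indecomposables are shifts of twists of $E$, so we may assume that $Z$ is a regular module.

By a theorem of Lukas ([Lu]; see also [Ke, §10]), every regular module over the component supporting $Z$ is both generated and cogenerated by the modules $\tau^jZ$. It is thus the image of a map between finite sums of these modules. Over a hereditary algebra, the cone of a map is the sum of its cokernel and its shifted kernel. Hence every such regular module lies in $\langle\{\tau^jZ\}\rangle_3$.

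Some map between these regular modules has a non-regular kernel or cokernel. Otherwise they would form an abelian length category. By Lukas's theorem this category would be generated by the translates of a simple object, hence semisimple, contrary to the existence of almost split sequences. The cone of such a map proves the claim.

Now let $X\in\operatorname{Perf}E$ have infinite-dimensional cohomology. By coherence, $H(X)$ is finitely presented. For any module $N$, the socle of $N$ is $\operatorname{Tor}^E_2(k,N)$ up to twist. So for large $t$ the module $H=H^{\ge t}(X)$ has no socle, and therefore has projective dimension at most one.

Let $X'$ be the sum of $X^{\geq t}$ and a complement to the cycles in $X^{t-1}$. This is a dg submodule of finite codimension with cohomology $H$. Lifting a two-term free resolution of $H$ shows that $X'\simeq H$. Totalization gives an exact functor $D^b(\operatorname{qgr}E)\to\operatorname{Perf}E/\operatorname{thick}k$ that sends twists to shifts. Apply it to the claim, with $Z$ an indecomposable summand of $H$. ∎

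The next argument adapts the use of trivial extensions in [AINS].

**Proposition 3.3.** *Suppose $K$ is quasi-isomorphic, as a dg ring, to $\Lambda=H(K)$. If some $w\in\Lambda_+\setminus\Lambda_+^2$ satisfies $w\Lambda_+=0$, then $R$ is uniformly dominant.*

*Proof.* Let $M\in D^b(R)$ be non-perfect. Let $F$ be a minimal semifree dg $\Lambda$-module corresponding to $K\otimes M$. Choose a basis element $b$ with $j:=|wb|>\sup H(F)$. Let $F'$ be the perfect dg submodule generated by the basis elements of degree at most $j$.

The cycle $wb$ defines a map $k[j]\to F'$. It is nonzero in homology, because $\partial(F'_{j+1})\subseteq\Lambda_+^2F'$. Its composite with $F'\to F$ vanishes in the derived category, because $j>\sup H(F)$.

We obtain a map $k[j+1]\to F/F'$ that is nonzero on the lowest homology group of $F/F'$. Composing with the truncation onto that group shows that this map splits. Hence $k\in\langle K\otimes M\rangle_1\subseteq\langle M\rangle_{e+1}$ in $D_{\rm sg}(R)$. ∎

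## 4. Constructing proper thick subcategories

Throughout this section we assume:

- $\operatorname{char}k=0$ and $R$ is not a complete intersection;
- the minimal free resolution of $k$ over $E$ has finite length $n$ and finitely generated terms;
- $D^1=0$.

Coformality is not needed. Note that $L$ is finitely generated, and that $D^0=0$ because $E$ is a domain.

**Theorem 4.1.** *Under these assumptions, if $R$ is dominant, then $n=2$ and $\dim D^2=1$.*

### A criterion for non-dominance

Let $\operatorname{Gr}E$ be the category of graded left $E$-modules.

**Lemma 4.2.** *Let $\mathcal S\subseteq\operatorname{Gr}E$ be a shift-stable Serre subcategory containing $k$ but not $E$. Let $\mathcal A$ be a shift-stable full subcategory of $\operatorname{Gr}E/\mathcal S$, closed under kernels and cokernels, with $\operatorname{Hom}(\mathcal A,E)=0$. Suppose $\mathcal A$ contains an infinite-dimensional module $X$ that is the cokernel of an injective map of finitely generated free modules. Then $R$ is not dominant.*

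*Proof.* Let $\mathcal W$ consist of the objects having a finite filtration with factors in $\mathcal A$. As in Ringel's simplification [Ri], $\mathcal W$ is closed under kernels and cokernels.

More precisely, suppose $M$ and $N$ have filtrations of lengths $a$ and $b$, and let $f:M\to N$. We claim that $\ker f$ and $\operatorname{coker}f$ have filtrations of lengths at most $a$ and $b$. Induct on $a+b$. If $a>1$, let $M'$ be the first step of the filtration. Let $f':M'\to N$ and $f'':M/M'\to\operatorname{coker}f'$ be the induced maps. Then $\operatorname{coker}f=\operatorname{coker}f''$, and $\ker f$ is an extension of $\ker f''$ by $\ker f'$. The case $b>1$ is dual.

It follows that
$$\mathcal T=\{M\in D^b(R):\operatorname{Ext}_R(M,k)\in\mathcal W\}$$
is a thick subcategory containing $R$. It does not contain $k$, since $U\pi$ is free over $E$ and $E\notin\mathcal W$.

The presentation matrix of $X$ has entries in $E\subseteq\operatorname{Ext}_R(k,k)$. It therefore defines a morphism between sums of shifts of $k$. Its cone $M$ has $\operatorname{Ext}_R(M,k)\cong U\pi\otimes_EX$, up to shift. Since $L$ is an ideal with finite-dimensional odd quotient $\pi/L$, PBW filters this $E$-module by finitely many shifts of $X$. So $M$ is a non-perfect object of $\mathcal T$. ∎

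### Engel subalgebras

For a nonzero even $x\in L$, put
$$X_x=E/Ex,\qquad \mathfrak h_x=\{u\in L:(\operatorname{ad}x)^ju=0\text{ for }j\gg0\}.$$
Then $\mathfrak h_x$ is a subalgebra. By PBW, every even $y\notin kx$ acts injectively on $X_x$.

For an $\mathfrak h_x$-module $W$, write $\operatorname{Ind}W=E\otimes_{U\mathfrak h_x}W$. Then
$$x\text{ acts injectively on }(\operatorname{Ind}W)/W.\tag{4.1}$$
Indeed, the PBW filtration of this quotient has factors $\operatorname{Sym}^j(L/\mathfrak h_x)\otimes W$ with $j\ge1$. These are summands of $(L/\mathfrak h_x)^{\otimes j}\otimes W$. The $k[x]$-module $L/\mathfrak h_x$ is torsion-free and bounded below, hence free. Its tensor product with any $k[x]$-module is therefore free.

**Lemma 4.3.** *If some $\mathfrak h_x$ contains a nonzero ideal $I$ of $L$, then $R$ is not dominant.*

*Proof.* Let $\mathcal S$ consist of the modules killed by a power of $I$. Let $\mathcal A$ consist of the objects isomorphic to some $\operatorname{Ind}W$, where $x$ acts locally nilpotently on $W$. By (4.1), every $E$-linear map $\operatorname{Ind}W\to\operatorname{Ind}W'$ is induced by a map $W\to W'$.

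Since $I$ is an ideal,
$$I^m\operatorname{Ind}W=\operatorname{Ind}(I^mW),\qquad (0:_{\operatorname{Ind}W}I^m)=\operatorname{Ind}(0:_WI^m).$$
For the second equality, induct on the PBW filtration, noting that $I$ acts on $\operatorname{Sym}^j(L/\mathfrak h_x)\otimes W$ through $W$ alone.

So every morphism $\operatorname{Ind}W\to\operatorname{Ind}W'$ in the quotient category is induced by a map $I^mW\to W'/(0:_{W'}I^m)$ for some $m$. As $\operatorname{Ind}$ is exact, $\mathcal A$ is closed under kernels and cokernels. Since $E$ is a domain, $E\notin\mathcal S$ and $\operatorname{Hom}(\mathcal A,E)=0$. Finally, $X_x=\operatorname{Ind}(U\mathfrak h_x/U\mathfrak h_x\,x)$ lies in $\mathcal A$. Apply Lemma 4.2. ∎

The next lemma is in the spirit of the bound on Engel elements in [FHT].

**Lemma 4.4.** *Let $d$ be even with $\dim L^d>n$. Every nonempty Zariski open subset of $L^d$ contains an infinite set $\Sigma$ with two properties:*

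- *any $\dim L^d$ elements of $\Sigma$ form a basis of $L^d$;*
- *$y\notin\mathfrak h_x$ for all distinct $x,y\in\Sigma$.*

*Proof.* We first show that there are no linearly independent $x_1,\dots,x_{n+1}\in L^d$ with $x_j\in\mathfrak h_{x_i}$ for all $j<i$. Suppose there are, and let $\mathfrak a_i$ be the subalgebra generated by $x_1,\dots,x_i$.

Assume $H_{i-1}(\mathfrak a_{i-1},M)\ne0$, and induce $M$ to an $\mathfrak a_i$-module $M'$. Then $H_{i-1}(\mathfrak a_i,M')\neq0$. Since $x_i\notin\mathfrak a_{i-1}$, the element $x_i$ acts injectively on $M'$.

Since $\operatorname{ad}x_i$ is locally nilpotent on $U\mathfrak a_i$, the powers of $x_i$ form an Ore set. Localization is flat and kills $k$, so $H_*(\mathfrak a_i,M'[x_i^{-1}])=0$. Therefore $H_i(\mathfrak a_i,M'[x_i^{-1}]/M')\ne0$. Starting from $\mathfrak a_0=0$, we contradict Lemma 2.3 at $i=n+1$.

As $k$ is infinite, the open set contains an infinite sequence $x_1,x_2,\dots$ with the first property. Colour a pair $i<j$ by the first of the following that holds: $x_i\in\mathfrak h_{x_j}$; $x_j\in\mathfrak h_{x_i}$; neither. Ramsey's theorem gives an infinite monochromatic subset, and we have excluded the first two colours. ∎

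### The module $D^2$

The next two lemmas were suggested by results on groups: the characterization of surface groups through $H^2(G,kG)$ [B], and the crossing arguments used in annulus theorems [DS].

**Lemma 4.5.** *If $vL=0$ for some $0\ne v\in D^2$, then $n=2$ and $D^2=kv$.*

*Proof.* Let $M$ have a minimal resolution $0\to F_2\to F_1\to F_0\to M\to0$ by finitely generated free modules, with $F_2\ne0$. Since $D^0=D^1=0$,
$$H^0(L,M)\cong\ker(D^2\otimes_EF_2\to D^2\otimes_EF_1)\supseteq kv\otimes_EF_2\ne0.$$
If $n\geq3$, this applies to the $(n-2)$nd syzygy of $k$, which has no socle. Hence $n=2$, and $\operatorname{RHom}_E(k,-)\simeq D^2[-2]\otimes^{\rm L}_E-$.

The map
$$\operatorname{Tor}^E_i(kv,k)\to\operatorname{Tor}_i^E(D^2,k)\cong\operatorname{Ext}_E^{2-i}(k,k)$$
is linear over $\operatorname{Ext}_E(k,k)$. By the first display with $M=k$, it is nonzero for $i=2$. Its image thus contains $1$, so it is surjective for all $i$. The case $i=0$ and Nakayama's lemma give $D^2=kv$. ∎

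**Lemma 4.6.** *Suppose no nonzero element of $D^2$ is killed by $L$. Then there is an even $d$ with $\dim L^d>n$ such that all elements of a nonempty Zariski open subset of $L^d$ act injectively on $D^2$.*

*Proof.* By Lemma 2.3, $\dim L^d$ is unbounded for even $d$. So we may assume that $vx=0$ for some $0\neq v\in D^2$ and some nonzero even $x$.

Since $D^1=0$, we have $H^1(L,X_x)=\ker(x|D^2)$. Thus $v$ corresponds to a class $\delta$, represented by a non-split extension
$$0\to X_x\to N\to k\to0.$$
Grade $N$ so that $k$ lies in degree zero. A *lift* is an element $\nu\in N^0$ mapping to $1$. Call $y\in L$ *hyperbolic* if $y\nu\ne0$ for every lift $\nu$.

*Step 1. If $y$ is hyperbolic and $|y|>|x|$, then $\ker(y|D^2)\subseteq kv$. If moreover $y$ is odd, then $y^2$ is hyperbolic.*

Suppose $y$ is odd and $y^2\nu=0$. Then $y^2$ kills $y\nu\in X_x$. As $y^2$ acts injectively on $X_x$, we get $y\nu=0$, a contradiction. This proves the second assertion and reduces the first to even $y$.

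Let $y$ be even, and suppose $v'y=0$ with $v'\ne0$. Let $\delta'\in H^1(L,X_y)$ be the corresponding class, and let $\nu'$ be any lift in its extension. The module
$$F=X_x\otimes X_y\cong E\otimes_{k[y]}X_x$$
is free, and $k\otimes_EF=X_x/yX_x$. For $\varphi\in F$, write $v\varphi\in H^2(L,F)$ for the image of $v$ under the map $E\to F$, $1\mapsto\varphi$.

The class $1\otimes\delta'\in\operatorname{Ext}_E^1(X_x,F)=F/xF$ is represented by $1\otimes x\nu'$. Likewise $\delta\otimes1\in F/yF$ is represented by $y\nu\otimes1$. Computing the cup product $\delta\smile\delta'$ in the two possible orders gives
$$v\,(1\otimes x\nu')=\pm v'\,(y\nu\otimes1).$$

As $y$ is hyperbolic, $y\nu\notin yX_x$. So $y\nu\otimes1$ is part of a basis of $F$. Taking its coefficient shows that $v'\in vE$ and that $x\nu'\ne0$. Since $\nu'$ was arbitrary, the symmetric argument gives $v\in v'E$. Comparing degrees gives $v'\in kv$.

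*Step 2. Fix $z\in L$. Let $u\neq0$ have sufficiently large degree, and suppose $u\nu=0$ and $z\nu\ne0$ for some lift $\nu$. Then $[z,u]$ is hyperbolic.*

By PBW, for each $r$ the action map
$$L^{\ge t}\otimes X_x^{\le r}\to X_x\quad\text{is injective for }t\gg0.\tag{4.2}$$
For any lift $\nu_1$ we have $[z,u]\nu_1=\pm u(z\nu)+[z,u](\nu_1-\nu)$. This is nonzero by (4.2), since $u$ and $[z,u]$ lie in different degrees.

*Step 3. There is a subspace $V\subseteq L^{d'}$, with $d'>|x|$ and $\dim V>n$, whose nonzero elements are all hyperbolic.*

Take $d$ large with $\dim L^d>2n$, and put $V_\nu=\{u\in L^d:u\nu=0\}$. Suppose some $V_\nu$ has dimension greater than $n$. Since $N$ does not split, some $z$ in a fixed finite generating set of $L$ has $z\nu\ne0$. By Step 2 we can take $V=[z,V_\nu]$.

Otherwise every $V_\nu$ has dimension at most $n$. Their sum is direct. To see this, take a shortest relation $u_1+\dots+u_s=0$ with $0\ne u_i\in V_{\nu_i}$ and distinct $\nu_i$. Then $u_2,\dots,u_s$ are linearly independent. Applying the relation to $\nu_1$ gives $\sum_{i\geq2}u_i(\nu_1-\nu_i)=0$, contrary to (4.2).

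So only finitely many $V_\nu$ are nonzero. A general subspace $V\subseteq L^d$ of codimension $n$ meets each of them trivially.

*Step 4. Some $L^d$ with $d>|x|$ and $\dim L^d>n$ contains a hyperbolic element that does not kill $v$.*

This is clear unless $vV=0$. In that case choose $z\in L$ with $vz\neq0$, and choose $0\ne y\in V$. For every $0\ne y'\in V$, Step 1 gives
$$v\cdot(\operatorname{ad}y)^j[y',z]=\pm vzy'y^j\ne0.$$
Hence $V_j=(\operatorname{ad}y)^j[V,z]$ has dimension greater than $n$, and none of its nonzero elements kills $v$. Take $j$ large and $0\ne u\in V_j$. By Step 2, either $u$ or $[y,u]\in V_{j+1}$ is hyperbolic.

*Conclusion.* By Step 1, a hyperbolic $y$ with $|y|>|x|$ and $vy\ne0$ acts injectively on $D^2$. If the element found in Step 4 is odd, replace it by its square; Step 1 and Lemma 2.3 show that its properties are preserved. So we may take $d$ even.

An element $y\in L^d$ is now hyperbolic exactly when $y:N^0\to N^d$ is injective. This condition and the condition $vy\ne0$ are both Zariski open. ∎

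### A module with only scalar endomorphisms

Let $\beta:\operatorname{Sym}L\to E$ be symmetrization. It is $\operatorname{ad}L$-equivariant, and it maps $\operatorname{Sym}\mathfrak c$ onto $U\mathfrak c$ for every subalgebra $\mathfrak c$. The *symbol* of an element of $E$ is its leading PBW term in $\operatorname{Sym}L$.

**Lemma 4.7.** *Let $x\in L^d$ be even. Let $\mathfrak c,\mathfrak c'$ be subalgebras not containing $x$, and let $g\in U\mathfrak c$ and $g'\in U\mathfrak c'$.*

1. *If $g-g'$ lies in $x^2E$ or in $Ex^2$, then $g=g'$.*
2. *If $gx^2\in x^2E$ or $x^2g\in Ex^2$, then $[x,g]=0$.*

*Proof.* (1) Suppose $g\neq g'$. Using $\beta$, write the symbol of $g-g'$ as $s-s'$ with $s\in\operatorname{Sym}\mathfrak c$ and $s'\in\operatorname{Sym}\mathfrak c'$. It is a nonzero multiple of $x^2$. Differentiate with respect to $x$, using a basis of $L$ that contains $x$ and a basis of $\mathfrak c$. Then $\partial s'/\partial x$ is a nonzero multiple of $x$ lying in $\operatorname{Sym}\mathfrak c'$. This is impossible.

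(2) We treat the first case; the second is symmetric. Put $g_1=[x,g]$. Then $gx^2=x^2g-2xg_1+[x,g_1]$. If $g_1\ne0$, it follows that the symbol of $g_1$ is divisible by $x$. But $g_1\in U(\mathfrak c+L^{>d})$, and the subalgebra $\mathfrak c+L^{>d}$ does not contain $x$. ∎

For $g\in E$, let $V_g\subseteq L$ be the smallest subspace with $\beta^{-1}(g)\in\operatorname{Sym}V_g$. It is finite-dimensional. It is obtained by viewing the components of $\beta^{-1}(g)$ as symmetric tensors and contracting all factors but one. Equivariance of $\beta$ therefore gives
$$u\in L,\ [u,g]=0\quad\Longrightarrow\quad[u,V_g]\subseteq V_g.\tag{4.3}$$

**Proposition 4.8.** *Suppose no $\mathfrak h_x$ contains a nonzero ideal of $L$. Let $\Sigma\subseteq L^d$ be as in Lemma 4.4. Then there is a nonzero module $X$, finitely filtered by shifts of modules $X_x$ with $x\in\Sigma$, whose endomorphisms of all degrees are scalars.*

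*Proof.* **Construction.** Let $\mathfrak g$ be the sum of the finite-dimensional $\operatorname{ad}(L^d)$-stable subspaces of $L$. It is a subalgebra contained in $\mathfrak h_x$ for all $x\in\Sigma$. In particular, any two elements of $\Sigma$ are linearly independent modulo $\mathfrak g$.

Let $\Gamma\subseteq\mathbb Z$ be the subgroup generated by the degrees in which $L/\mathfrak g$ is nonzero. The subalgebra generated by $\bigoplus_{j\notin\Gamma}L^j$ is an ideal of $L$ contained in $\mathfrak g$, so it is zero. Thus all degrees of $L$ lie in $\Gamma$.

We can therefore choose a finite directed graph, with an integer $h(c)$ at each vertex $c$ and a label $w\in L^{h(c)-h(c')}$ on each edge $c\to c'$, such that:

- the edges with labels outside $\mathfrak g$ connect the underlying undirected graph;
- the labels generate $L$.

Indeed, for each of finitely many generators $w$, write $|w|=\sum\pm|w_i|$ with $w_i\notin\mathfrak g$. Then attach the corresponding cycle to a base vertex.

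To each vertex $c$ assign two finite subsets $T_c,B_c\subseteq\Sigma$. Take all these sets pairwise disjoint, each larger than both $\dim L^d$ and the number of edges. To each edge $c\to c'$ assign a different pair in $T_c\times B_{c'}$. For $x\in\bigcup T_c$ and $y\in\bigcup B_c$, set
$$\xi_{xy}=\begin{cases}1&\text{if }(x,y)\in T_c\times B_c\text{ for some }c,\\ w&\text{if }(x,y)\text{ is assigned to an edge labelled }w,\\ 0&\text{otherwise.}\end{cases}$$

Let $X$ have generators $p_x$ of degree $h(c)-2d$ for $x\in T_c$, and $q_y$ of degree $h(c)$ for $y\in B_c$. Its relations are
$$y^2q_y=0,\qquad x^2p_x=\sum_y\xi_{xy}q_y.$$
Put $Y_x=E/Ex^2$, which is filtered by two shifts of $X_x$. Ignoring shifts, there is an exact sequence
$$0\to\bigoplus_yY_y\to X\to\bigoplus_xY_x\to0.$$
For distinct $x,y\in\Sigma$, the element $x$ acts injectively on $Y_y$. So there are no nonzero maps $Y_x\to Y_y$ of any degree.

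**Endomorphisms.** Let $f$ be an endomorphism of $X$ of degree $r$. By the last remark it preserves the sequence and acts diagonally on both ends. Thus $f(q_y)=b_yq_y$, and $f(p_x)\equiv a_xp_x$ modulo $\bigoplus Y_y$.

By (4.1) we may take $a_x\in U\mathfrak h_x$ and $b_y\in U\mathfrak h_y$. We have $y^2b_y\in Ey^2$, and $x^2a_x=a'_xx^2$ with $a_x'\in U\mathfrak h_x$. The second family of relations gives
$$a'_x\xi_{xy}\equiv(-1)^{r|\xi_{xy}|}\xi_{xy}b_y\pmod{x^2E+Ey^2}.\tag{4.4}$$

First let $(x,y)\in T_c\times B_c$, so that $\xi_{xy}=1$. Choose an ordered basis of $L$ containing bases of $\mathfrak h_x$, $\mathfrak h_y$ and $\mathfrak h_x\cap\mathfrak h_y$, with $x$ first and $y$ last. Since $y\notin\mathfrak h_x$ and $x\notin\mathfrak h_y$, comparing PBW monomials in (4.4) gives an element $g_{xy}\in U(\mathfrak h_x\cap\mathfrak h_y)$ with
$$g_{xy}\equiv a_x'\pmod{x^2E},\qquad g_{xy}\equiv b_y\pmod{Ey^2}.$$

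By Lemma 4.7(1), $g_{xy}$ depends only on $c$. Call it $g_c$. By Lemma 4.7(2), it commutes with $T_c\cup B_c$, and this set spans $L^d$. So (4.3) gives $g_c\in U\mathfrak g$.

Next let $(x,y)$ be assigned to an edge $c\to c'$ labelled $w$. By (4.4),
$$\eta:=g_cw-(-1)^{r|w|}wg_{c'}\in x^2E+Ey^2.$$
Also $\eta\in U\mathfrak g+L\cdot U\mathfrak g$. Choose an ordered basis of $L$ containing a basis of $\mathfrak g$, with $x$ first and $y$ last. The PBW monomials of $\eta$ have at most one factor outside $\mathfrak g$. Those spanning $x^2E+Ey^2$ have at least two. Hence $\eta=0$, that is,
$$[g_c,w]=\pm w(g_{c'}-g_c).$$

The left side lies in $L^{>|w|}\cdot U\mathfrak g$. If $w\notin\mathfrak g$, passing to
$$(U\mathfrak g+L\cdot U\mathfrak g)/U\mathfrak g\cong(L/\mathfrak g)\otimes U\mathfrak g$$
gives $g_c=g_{c'}$. By connectedness, all the $g_c$ equal a single element $g$. The equations $\eta=0$ now say that $g$ commutes with every label, hence with $L$.

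By (4.3), $V_g$ is a finite-dimensional ideal of $L$. It lies in every $\mathfrak h_x$, so it is zero, and $g$ is a scalar. Subtracting this scalar from $f$, we may assume $g=0$. Then $b_y\in Ey^2$ and $a_x'\in x^2E$, and the latter gives $a_x\in Ex^2$. So $f$ factors through a map $\bigoplus Y_x\to\bigoplus Y_y$, and therefore $f=0$. ∎

**Proof of Theorem 4.1.** Suppose $R$ is dominant and the conclusion fails. By Lemmas 4.5, 4.6 and 4.4, there is a set $\Sigma$ as in Lemma 4.4 whose elements act injectively on $D^2$. By Lemma 4.3, Proposition 4.8 applies and gives a module $X$.

For $x\in\Sigma$ we have $H^0(L,X_x)=H^1(L,X_x)=0$. The same therefore holds for $X$, and it holds for $E$ by assumption. Let $\mathcal S$ be the category of finite-dimensional modules. These vanishings mean that morphisms into shifts of $X$ or $E$ are the same in $\operatorname{Gr}E/\mathcal S$ as in $\operatorname{Gr}E$.

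Let $\mathcal A$ consist of zero and the shifts of $X$. Every morphism in $\mathcal A$ is zero or invertible. Also $\operatorname{Hom}(\mathcal A,E)=0$, because no $X_x$ maps nontrivially to $E$. Finally, $X$ is infinite-dimensional and has a two-term resolution by finitely generated free modules. By Lemma 4.2, $R$ is not dominant, a contradiction. ∎

## 5. Proofs of the main results

We use one known obstruction. Suppose $\widehat R=Q/(f)$ as in Theorem D(1). Then $\widehat R$ is a Tor-independent tensor product of two singular quotients of a regular local ring. So $R$ is not Tor-friendly [AINS, Proposition 3.7], and hence not dominant. This applies to complete intersections of codimension at least two.

**Proof of Theorem A.** The implication (3)⇒(2) follows from Propositions 3.1 and 3.2 and Lemma 2.1(3). The implication (2)⇒(1) is clear.

Suppose $R$ is dominant. If it is a complete intersection, it is a hypersurface. Then $E$ is a polynomial ring in one variable, and (a) holds. Otherwise, if (a) fails, Lemma 2.1(1) and Theorem 4.1 give $\operatorname{gl.dim}E=2$ and $\sum_i\dim D^i=1$. By Lemma 2.1(2), (b) holds. ∎

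**Proof of Theorem B.** Combine Theorem A with Lemma 2.2. A Gorenstein algebra has regularity two exactly when its $h$-vector is $(1,c,1)$. If it is Koszul, then $c\ge2$, and it is a complete intersection exactly when $c=2$. ∎

**Proof of Corollary C.** The Veronese ring $A$ is Koszul and Cohen–Macaulay, of regularity $n=r-\lceil r/q\rceil$. It is Gorenstein exactly when $q$ divides $r$. Its canonical module $\omega_A$ is a twist of a Veronese module, so it has a linear resolution [ABH].

Up to shifts, $\operatorname{Ext}_A(k,A)\cong\operatorname{Ext}_A(\omega_A,k)$. By Lemma 2.2, only one $D^p$ is nonzero. It must be $D^n$, since $n=\operatorname{gl.dim}E$. So (a) holds exactly when $n=1$, that is, when $r=2$ or $(r,q)=(3,2)$. Condition (b) holds exactly for $(3,3)$ and $(4,2)$, whose $h$-vectors are $(1,7,1)$ and $(1,6,1)$.

Let $(r,q)=(3,4)$, and let $\bar A$ be the quotient by a linear system of parameters. It is Koszul and has the same algebra $E$ as $A$, so it is not dominant. Its Hilbert series is $1+12t+3t^2$, and its socle has dimension $3$.

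Suppose two non-free finitely generated $\bar A$-modules have eventually vanishing Tor. Apply [HSV, Theorem 2.5] to their syzygies. It gives two positive integers whose sum is the embedding dimension $12$ and whose product is the socle dimension $3$. No such integers exist, so $\bar A$ is Tor-friendly. ∎

**Proof of Theorem D.** Let $\widehat R=P/I$ be a minimal Cohen presentation. Suppose $P/(h)\to\widehat R$ is a Golod homomorphism for some $0\ne h\in I$. Then $L$ has a free ideal with one-dimensional even quotient [A3], so $\operatorname{gl.dim}E\le2$.

Suppose in addition that $R$ is Gorenstein of codimension at least three. Then $R$ is not a complete intersection, since for complete intersections $\operatorname{gl.dim}E$ equals the codimension. It is not Golod either, so $\operatorname{gl.dim}E=2$. By Proposition 3.2 and Lemmas 2.1 and 2.2, $R$ is uniformly dominant.

Such an $h$ exists for the rings in (2), by [RS, Theorem 5.1]. This proves (2). It also exists for Gorenstein rings of codimension three that are not complete intersections [AKM, proof of 6.1].

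For (1), it remains to prove uniform dominance when $R$ is singular and $\widehat R$ is not of the form $Q/(f)$. In codepth at most three, $K$ is quasi-isomorphic as a dg ring to $\Lambda=H(K)$ [A4, 1.7]. Hypersurfaces are covered by Proposition 3.3.

In the remaining cases, the classification recalled in [A4, 1.3] gives $\Lambda=B\ltimes W$ with $B_+W=0$, in one of the classes $\mathbf S$, $\mathbf T$, $\mathbf B$, $\mathbf G(r)$, $\mathbf H(p,q)$. If $W\ne0$, Proposition 3.3 applies. Suppose $W=0$.

- Classes $\mathbf S$ and $\mathbf T$ are impossible, because $B$ vanishes in degree $e-\operatorname{depth}R$.
- Class $\mathbf B$ is impossible, because the dimensions $1,2,3,1$ of $B$ have nonzero alternating sum.
- In class $\mathbf H(p,q)$ we have $\dim\Lambda_1=p+1$ and $\dim\Lambda_3=q$. Then $\widehat R$ has the excluded form $Q/(f)$, by [A4, Corollary 3.3].
- In class $\mathbf G(r)$ the algebra $\Lambda=B$ has Poincaré duality. So $R$ is Gorenstein and not a complete intersection, and this case was settled above. ∎

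## References

[ABH] A. Aramova, Ş. Bărcănescu, J. Herzog, *On the rate of relative Veronese submodules*, Rev. Roumaine Math. Pures Appl. 40 (1995).

[AL] M. Aubry, J.-M. Lemaire, *Zero divisors in enveloping algebras of graded Lie algebras*, J. Pure Appl. Algebra 38 (1985).

[A1] L. L. Avramov, *Local algebra and rational homotopy*, Astérisque 113–114 (1984).

[A2] L. L. Avramov, *Infinite free resolutions*, in Six Lectures on Commutative Algebra, Birkhäuser, 1998.

[A3] L. L. Avramov, *Golod homomorphisms*, Lecture Notes in Math. 1183, Springer, 1986.

[A4] L. L. Avramov, *A cohomological study of local rings of embedding codepth 3*, J. Pure Appl. Algebra 216 (2012).

[AINS] L. L. Avramov, S. B. Iyengar, S. Nasseh, S. K. Sather-Wagstaff, *Persistence of homology over commutative noetherian rings*, arXiv:2005.10808.

[AKM] L. L. Avramov, A. R. Kustin, M. Miller, *Poincaré series of modules over local rings of small embedding codepth or small linking number*, J. Algebra 118 (1988).

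[B] B. H. Bowditch, *Planar groups and the Seifert conjecture*, J. Reine Angew. Math. 576 (2004).

[DS] M. J. Dunwoody, E. L. Swenson, *The algebraic torus theorem*, Invent. Math. 140 (2000).

[FHT] Y. Félix, S. Halperin, J.-C. Thomas, *Engel elements in the homotopy Lie algebra*, Adv. Math. 144 (1999).

[HSV] C. Huneke, L. M. Şega, A. Vraciu, *Vanishing of Ext and Tor over some Cohen–Macaulay local rings*, Illinois J. Math. 48 (2004).

[Ke] O. Kerner, *Representations of wild quivers*, CMS Conf. Proc. 19 (1996).

[Ki] K. Kimura, *Thick subcategories over weakly symmetric algebras with radical cube zero*, arXiv:2609.05781.

[KM] T. Kobayashi, Y. Mifune, *Uniform dominance of Golod local rings*, arXiv:2611.28910.

[KT] T. Kobayashi, R. Takahashi, *On the ubiquity of uniformly dominant local rings*, arXiv:2603.10810.

[Lu] F. Lukas, *Infinite-dimensional modules over wild hereditary algebras*, J. London Math. Soc. 44 (1991).

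[MT] H. Matsui, R. Takahashi, *Construction of spectra of triangulated categories without tensor structure and applications to commutative rings*, arXiv:1811.06312.

[MM] H. Minamoto, I. Mori, *The structure of AS-Gorenstein algebras*, Adv. Math. 226 (2011).

[P] D. Piontkovski, *Coherent algebras and noncommutative projective lines*, J. Algebra 319 (2008).

[Ri] C. M. Ringel, *Representations of K-species and bimodules*, J. Algebra 41 (1976).

[RS] M. E. Rossi, L. M. Şega, *Poincaré series of modules over compressed Gorenstein local rings*, Adv. Math. 259 (2014).

[T1] R. Takahashi, *Classifying thick subcategories of the stable category of Cohen–Macaulay modules*, Adv. Math. 225 (2010).

[T2] R. Takahashi, *Dominant local rings and subcategory classification*, Int. Math. Res. Not. 2023, no. 9.

[T3] R. Takahashi, *Uniformly dominant local rings and Orlov spectra of singularity categories*, Math. Z. 312 (2026).
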